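\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{exem}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\C}{\mb C}
\newcommand{\Z}{\mb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lau}{(\!(t)\!)}
\newcommand{\pow}{[\![t]\!]}
\newcommand{\fin}{\hfill$\triangle$}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
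\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Wild opers \& generalised singularity modules]{Wild opers and generalised singularity modules: spectra and multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of Gaudin models with untwisted irregular singularities of arbitrary order: for any complex simple Lie algebra, with any number of poles, including the multilevel case.

The Hamiltonians act on genus-zero covacua of the generalised singularity modules of Calaque--Felder--Rembado--Wentworth. We assume that the formal type at one pole has toral stabiliser, and that the residues are nonresonant. We then prove that the space of covacua is the regular representation of the ring of functions on a finite scheme of Miura opers, for the Langlands dual Lie algebra. Thus all these opers occur, all eigenspaces are lines, and the opers are counted by a product formula. No genericity is required.

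This extends theorems of Feigin--Frenkel--Rybnikov and Rybnikov, which concern finite-dimensional representations and at most one irregular pole, of order two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{}

The subject of this text is the spectrum of the quantum Hitchin system of a wild Riemann sphere, viz., of the Gaudin model with irregular singularities. We first recall the problem (\S~\ref{sec:background}). We then state its solution and some consequences (\S~\ref{sec:results_1}--\ref{sec:results_2}), and outline the proof (\S~\ref{sec:layout}).

\subsection{Some motivation/background}
\label{sec:background}

Calaque--Felder--Rembado--Wentworth~\cite{CFRW} attach a \emph{generalised singularity module} to any polarised untwisted formal type with semisimple residue, extending~\cite{FR} from the dense root-valuation stratum to all the others. These modules are quantum versions of coadjoint orbits of truncated-current Lie algebras (= TCLAs). Their spaces of genus-zero covacua are quantum versions of moduli spaces of irregular connections, and they carry a flat connection of Knizhnik--Zamolodchikov type.

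The Hamiltonians of that connection belong to a much larger commutative algebra, the \emph{Gaudin algebra}. It comes from the centre at the critical level~\cite{FF}. It was constructed for simple poles by Feigin--Frenkel--Reshetikhin~\cite{FFRe}, and for poles of any order by Feigin--Frenkel--Toledano Laredo~\cite{FFTL}. By loc.~cit., its joint eigenvalues are \emph{opers} for the Langlands dual Lie algebra. The spectral problem asks which opers occur, and with what multiplicity. It is a concrete instance of the geometric Langlands correspondence with wild ramification.

\subsubsection{}

The answer is known for tensor products of finite-dimensional representations. In type $A$ it is due to Mukhin--Tarasov--Varchenko~\cite{MTV}. In general type it is due to Feigin--Frenkel--Rybnikov~\cite{FFRy} in the presence of one double pole with regular leading term, and to Rybnikov~\cite{Ry} when all poles are simple. In these cases the Gaudin algebra has a cyclic vector, and its spectrum consists of the opers with trivial monodromy.

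For higher-order poles one can write down Bethe vectors~\cite{FFTL,VY}. Moreover, Cheong--Lam~\cite{CL} obtain cyclicity for certain modules over general linear TCLAs, by a duality argument. We are not aware of a general description of the spectrum, even within the dense stratum. Note that the Bethe equations alone cannot provide one, since they already fail to do so in the tame case~\cite{MV}.

\subsection{Main results (I)}
\label{sec:results_1}

Let $\mf g$ be a simple Lie algebra, with Cartan subalgebra $\mf t$ and simple roots $(\alpha_i)_{i\in I}$. A \emph{wild datum} assigns a formal type
\[
 \lambda^a=\sum_{k=0}^{r_a-1}\lambda^a_k\,t^{-k-1},\qquad \lambda^a_k\in\mf t^*,
\]
to each point of a finite set $A\subset\C$, and to the point $\infty$ (cf.~Def.~\ref{def:datum}). The orders $r_a$ and the root-valuation strata are arbitrary, except that the Levi filtration at $\infty$ must start from the torus.

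At $a\in A$ we put a generalised singularity module. We allow induction from a finite-dimensional representation $V_a$ of the smallest Levi factor, so that finite-dimensional $\mf g$-modules are included. At $\infty$ we use a shifted polarisation, which makes the space of covacua $\mc W$ finite-dimensional. Let $\mc G\subseteq\End(\mc W)$ be the Gaudin algebra.

\subsubsection{}

On the dual side, write the sum of all the residues $\lambda_0^a$ as $\sum_i m_i\alpha_i$, and set
\begin{equation}
\label{eq:u0}
 u_0(z)=\sum_{a\in A}\sum_{k\geq0}\frac{\lambda^a_k}{(z-a)^{k+1}}-\sum_{k\geq1}\lambda^\infty_kz^{k-1}.
\end{equation}
A tuple $y=(y_i)_{i\in I}$ of monic polynomials of degrees $m_i$ defines a Miura oper
\begin{equation}
\label{eq:uy}
 \partial_z+p-u_y,\qquad u_y=u_0-\sum_{i\in I}\alpha_i\,\frac{y_i'}{y_i},
\end{equation}
where $p$ is a principal nilpotent element of the dual Lie algebra. Denote the underlying oper by $q(u_y)$. The \emph{Bethe scheme} $Y$ consists of the tuples $y$ whose roots are only apparent singularities (cf.~Def.~\ref{def:bethe}). The roots are allowed to collide. When they are distinct and avoid $A$, the conditions are the Bethe equations~\eqref{eq:bethe}.

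\begin{theo}[cf.~\S~\ref{sec:end}]
\label{thm:main}
Suppose that the wild datum is nonresonant. Then:
\begin{enumerate}
\item the scheme $Y$ is finite, and its local rings are complete intersections;
\item there is an isomorphism $\mc G\simeq\mc O(Y)$, which maps the operator-valued oper of the Gaudin model to $q(u_y)$;
\item and $\mc W$ is a \emph{free} $\mc G$-module of \emph{rank one}.
\end{enumerate}
\end{theo}

Nonresonance is an explicit condition on the residues. It is void at a pole whose irregular type has toral centraliser, and at a pole carrying a finite-dimensional $\mf g$-module.

\subsection{Main results (II)}
\label{sec:results_2}

The first consequence is a multiplicity-one statement. In the terminology of~\cite{Lu}, wild Gaudin models are `perfectly integrable'.

\begin{coro}[cf.~\S~\ref{sec:corollaries}]
\label{cor:one}
For a nonresonant datum, the map $y\mapsto q(u_y)$ is a bijection from the points of $Y$ onto the joint eigenvalues of $\mc G$. Every joint eigenspace is a line, and $\mc G$ is a maximal commutative subalgebra of $\End(\mc W)$.

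Moreover, the Gaudin algebra has a cyclic vector in the space of covacua of~\cite{CFRW}, provided that the formal types are nonresonant and that their polarisations contain a common Borel subalgebra.
\end{coro}

The second one counts opers. For a positive root $\alpha$, let $d^a_\alpha$ be the step at which $\alpha$ enters the Levi filtration at $a$ (cf.~Def.~\ref{def:type}).

\begin{coro}[cf.~\S~\ref{sec:corollaries}]
\label{cor:count}
For a nonresonant datum, the length of $Y$ is the coefficient of $e^0$ in the series
\begin{equation}
\label{eq:count}
 e^{\lambda_0^\infty}\prod_{a\in A}\ch V_a\prod_{\alpha>0}(1-e^{-\alpha})^{2-n_\alpha},\qquad n_\alpha=\sum_{a\in A\cup\{\infty\}}d^a_\alpha.
\end{equation}
\end{coro}

Finally, the Bethe equations do account for the whole spectrum once there are enough general tame poles, whatever the wild poles are.

\begin{coro}[cf.~\S~\ref{sec:corollaries}]
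\label{cor:complete}
Add to a nonresonant datum $N\geq\max(2,\max_i m_i)$ simple poles, carrying Verma modules of very general highest weights $\nu_b$, and subtract $\sum_b\nu_b$ from $\lambda_0^\infty$. Then $\mc G$ is diagonalisable with simple spectrum, and its eigenvalues are in bijection with the solutions $y$ of the Bethe equations.
\end{coro}

\begin{exem}
Take $\mf g=\mf{sl}_2$, $A=\varnothing$, and a pole of order $r\geq3$ at infinity. Then $f=\la u_0,\alpha^\vee\ra$ is a polynomial of degree $r-2$, and $Y$ consists of the monic polynomials $y$ of degree $m$ which divide $y''-fy'$. Cor.~\ref{cor:count} gives the classical Heine--Stieltjes number $\binom{m+r-3}{m}$.\fin
\end{exem}

\subsection{Layout of the paper}
\label{sec:layout}

In \S~\ref{sec:setup_1}--\ref{sec:setup_2} we define the modules, the Gaudin algebra and the Bethe scheme, and we state the results that we quote. In \S~\ref{sec:local} we prove three local lemmas. The argument then has three steps.

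In \S~\ref{sec:unfolding} we unfold each generalised singularity module into a tensor product of parabolic Verma modules. In the resulting family, the models with finite-dimensional representations are Zariski dense. This transfers closed conditions from the tame case to the wild one, and attaches a tuple $y$ to each eigenvalue.

Cyclicity is an open condition, so it cannot be transferred in this way. In \S~\ref{sec:smooth} we show instead that the spectral variety of the family becomes \emph{smooth} after adding enough auxiliary Verma modules. The reason is symplectic: its tangent spaces are isotropic for a residue pairing. The covacua form a maximal Cohen--Macaulay module of rank one on it, hence a line bundle.

In \S~\ref{sec:conclusion} we show that every point of $Y$ occurs, and we remove the auxiliary modules. Two proofs are postponed to \S~\ref{sec:deferred}.

\subsection{Concluding remarks and conventions}

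\begin{rema}
The proof relies on the tame theorems of Frenkel and Rybnikov (cf.~Thm.~\ref{thm:tame}), and several of its ingredients have precedents. Confluence of poles is classical, cf.~\cite{GMR} for quantum Hamiltonians. The unfolding of nongeneric wild orbits along nested parabolic subalgebras is due to Hiroe~\cite{Hi}. A smooth universal spectral variety, namely a Schubert cell, underlies~\cite{MTV}. The description of Miura opers by flags is Frenkel's~\cite{Fr04}. Lem.~\ref{lem:isotropy} is a local form of the Poisson property of the Miura map~\cite{DS}.\fin
\end{rema}

\subsubsection{}

We do not treat twisted formal types, resonant residues, or higher genus. Everything is defined over $\C$. `Very general' means outside a countable union of proper subvarieties, and `eigenvalue' means joint eigenvalue. Remarks and examples end with a `$\triangle$'.

\section{Lie-algebraic setup (I)}
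\label{sec:setup_1}

\subsection{Basic terminology}

Fix a triangular decomposition $\mf g=\mf n^-\oplus\mf t\oplus\mf n$. Let $\ell=|I|$ be the rank, $\Phi\supset\Phi^+$ the roots and positive roots, $Q^+=\sum_i\Z_{\geq0}\alpha_i$, and $\rho$ the Weyl covector. Let $W$ be the Weyl group, with longest element $w_0$, and let $(\cdot,\cdot)$ be a nondegenerate $W$-invariant form on $\mf t^*$.

A subset $J\subseteq I$ determines a Levi subsystem $\Phi_J$, with Weyl group $W_J$, and a standard parabolic subalgebra $\mf p_J$, with Levi factor $\mf l_J$. For $\xi\in\mf t^*$, we write $\xi_J$ for the orthogonal projection of $\xi$ onto the span of $\Phi_J$. We say that $\xi$ is \emph{$J$-dominant} if $\la\xi,\alpha_i^\vee\ra\in\Z_{\geq0}$ for $i\in J$.

\begin{defi}
\label{def:type}
A \emph{formal type} of depth $r\geq1$ is an element $\lambda=\sum_{k<r}\lambda_kt^{-k-1}$ of $t^{-1}\mf t^*[t^{-1}]$, together with a chain $J_0\subseteq\dots\subseteq J_r=I$, such that:
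\begin{enumerate}
\item $\Phi_{J_k}=\{\alpha\in\Phi\mid\la\lambda_j,\alpha^\vee\ra=0\text{ for }k\leq j<r\}$, for $k\geq1$;
\item and $\lambda_0$ is $J_0$-dominant.
\end{enumerate}
For $\alpha\in\Phi^+$, set $d_\alpha=\min\{k\mid\alpha\in\Phi_{J_k}\}$.
\end{defi}

The first condition says that the irregular type lies in the root-valuation stratum of the chain. Every Levi filtration is $W$-conjugate to a standard one, cf.~\cite{CFRW}.

\begin{defi}
\label{def:datum}
A \emph{wild datum} is a finite set $A\subset\C$, with a formal type $\lambda^a$ for each $a\in A\cup\{\infty\}$, such that $J^\infty_0=\varnothing$. The local coordinates are $t=z-a$ and $t=1/z$. Set
\[
 \theta^a=\lambda_0^a+\rho\quad(a\in A),\qquad\theta^\infty=\lambda_0^\infty-\rho,\qquad\beta=\sum_{a\in A\cup\{\infty\}}\lambda_0^a.
\]
The datum is \emph{nonresonant at} $a$ if
\[
 \la\theta^a,\alpha^\vee\ra\notin\Z_{>0}\qquad\text{for all }\alpha\in\Phi^+_{J^a_1}\setminus\Phi_{J^a_0}.
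\]
It is \emph{nonresonant} if this holds at all points. A \emph{Verma point} is a point of $A$ with $r=1$ and $J_0=\varnothing$.
\end{defi}

\subsection{Modules and covacua}

Write $\mf g_r=\mf g[t]/t^r\mf g[t]$. For $a\in A$, let $V_a$ be the simple finite-dimensional $\mf l_{J_0}$-module of highest weight $\lambda_0$. It is a module for the singularity algebra $\mf S_a=\bigoplus_{k<r}\mf p_{J_k}t^k$: the summand $\mf p_{J_0}$ acts through $\mf l_{J_0}$, and for $k\geq1$ the summand $\mf p_{J_k}t^k$ acts by the character $\lambda_k$. Set
\[
 M_a=\Ind_{\mf S_a}^{\mf g_r}V_a.
\]
If $\dim V_a=1$, this is the finite generalised singularity module of~\cite{CFRW}, and the nonresonance condition of op.~cit.~implies ours. If $r=1$, it is a parabolic Verma module, which is finite-dimensional when $J_0=I$.

At infinity, consider instead
\[
 \mf S_\infty=\mf t[t]\oplus t\,\mf n[t]\oplus\bigoplus_{\alpha>0}t^{d_\alpha-1}\mf g_{-\alpha}[t]\pmod{t^r}.
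\]
This is a Lie subalgebra of $\mf g_r$, as $d_{\alpha+\gamma}=\max(d_\alpha,d_\gamma)$ for positive roots $\alpha,\gamma,\alpha+\gamma$. Since $\la\lambda_k,\alpha^\vee\ra=0$ for $k\geq d_\alpha$, the formal type defines a one-dimensional $\mf S_\infty$-module $V_\infty$. Set $M_\infty=\Ind_{\mf S_\infty}^{\mf g_r}V_\infty$.

\begin{defi}
The space of \emph{covacua} is $\mc W=\mb M/\mf g\mb M$, where $\mb M=M_\infty\otimes\bigotimes_{a\in A}M_a$.
\end{defi}

\begin{exem}
\label{ex:infinity}
Put $H=\bigotimes_AM_a$ and $\mu=-\lambda_0^\infty$. If $r_\infty=1$, then $M_\infty$ is a lowest-weight Verma module, and $\mc W=(H/\mf n^-H)_\mu$. Any dominant integral $\mu$ is nonresonant. If $r_\infty=2$ and $\lambda_1^\infty$ is regular, then $\mc W$ is the weight space $H_\mu$. When $H$ is finite-dimensional, these are the settings of~\cite{Ry} and~\cite{FFRy}, respectively.\fin
\end{exem}

\subsubsection{}

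Consider the divisors
\[
 E=\sum_{a\in A\cup\{\infty\}}r_a[a],\qquad D_\alpha=\sum_{a\in A\cup\{\infty\}}d^a_\alpha[a]-[\infty],
\]
on $\mb P^1$. Write $\mc I_D\subseteq\mc O_E$ for the ideal of a subdivisor $D\leq E$. Then $\mb M=\Ind_{\mf s}^{\mf g\otimes\mc O_E}V$, where $V=V_\infty\otimes\bigotimes_AV_a$ and
\begin{equation}
\label{eq:s}
 \mf s=(\mf t\otimes\mc O_E)\oplus\bigoplus_{\alpha>0}\bigl((\mf g_\alpha\otimes\mc I_\infty)\oplus(\mf g_{-\alpha}\otimes\mc I_{D_\alpha})\bigr).
\end{equation}

Suppose that there is a Verma point. Then all $D_\alpha$ are nonzero, and so $\mf g\cap\mf s=\mf t$. The Poincar\'e--Birkhoff--Witt theorem gives an isomorphism of $\mf g$-modules
\begin{equation}
\label{eq:pbw}
 \mb M\simeq\Ind_{\mf t}^{\mf g}(\Sym\mf c\otimes V),\qquad\mf c=\frac{\mf g\otimes\mc O_E}{\mf g+\mf s}=\bigoplus_{\alpha>0}\mf g_{-\alpha}\otimes(\mc O_{D_\alpha}/\C).
\end{equation}
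Thus $\mc W$ is the zero-weight space of $\Sym\mf c\otimes V$, and its dimension is the coefficient of $e^0$ in~\eqref{eq:count}.

In general, $\mc W$ is a quotient of the space obtained by adding a Verma point of weight zero. Hence it is always finite-dimensional, and it vanishes unless $\beta\in Q^+$. Hereafter we assume that $\beta=\sum_im_i\alpha_i\in Q^+$, and we put $m=\sum_im_i$.

\section{Lie-algebraic setup (II)}
\label{sec:setup_2}

\subsection{Opers}
\label{sec:opers}

The material of this subsection is standard, cf.~\cite{DS,Fr04,Fr07}.

Let $\check{\mf g}=\check{\mf n}^-\oplus\mf t^*\oplus\check{\mf n}$ be the Langlands dual Lie algebra, with Chevalley generators $e_i,f_i$ and Borel subalgebras $\check{\mf b},\check{\mf b}^-$. Extend $(\cdot,\cdot)$ to an invariant form on it. For $J\subseteq I$, let $\check{\mf g}_J$ be the subalgebra generated by the $e_i,f_i$ with $i\in J$. Let $\check{\mf b}_J$ be its Borel subalgebra, $\check N_J$ the corresponding unipotent group, and $p_J=\sum_{i\in J}f_i$. We omit $J$ when $J=I$.

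A \emph{$J$-oper} over a differential $\C$-algebra $(K,\partial)$ is an $\check N_J(K)$-gauge class of operators $\partial+p_J+v$, with $v\in\check{\mf b}_J\otimes K$. The gauge action is free. Each class has a unique representative in the Kostant slice, reached by a gauge transformation which is a differential polynomial in $v$. We call the coordinates of this representative the \emph{components} of the oper. Their degrees are the degrees of $W_J$.

For $u\in\mf t^*\otimes K$, the \emph{Miura transform} $q_J(u)$ is the class of $\partial+p_J-u_J$. We use the following facts.
\begin{enumerate}
\item[(M1)] A component of degree $e$ of $q_J(u)$ is a differential polynomial in $u_J$, homogeneous of degree $e$ if $\deg u=\deg\partial=1$. The derivative-free parts of the components form a system of basic $W_J$-invariants.
\item[(M2)] If $u=\xi/t+O(1)$, then the coefficients of $t^{-e}$ in the components determine, and are determined by, the orbit $W_J(\xi+\rho)_J$.
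\item[(M3)] If $u=-\alpha_i/t+\xi+O(t)$ with $i\in J$, then $q_J(u)$ has no pole at $t=0$ if and only if $\la\xi,\alpha_i^\vee\ra=0$.
\item[(M4)] In the coordinate $t=1/z$, the oper $q(u)$ is the Miura transform of the function $-t^{-2}u(1/t)-2\rho/t$.
\end{enumerate}

Whenever we work at $\infty$, we tacitly replace $u$ with the function in (M4). Accordingly, we set $\wt\lambda^\infty=\lambda^\infty-2\rho/t$, and $\wt\lambda^a=\lambda^a$ for $a\in A$. In all cases $\theta^a=\Res\wt\lambda^a+\rho$.

\subsubsection{}

Let $\Lambda$ be $J$-dominant, and let $R$ be a $\C$-algebra. A $J$-oper over $R\lau$ is \emph{$\Lambda$-regular} if it contains the gauge transform by $t^{\Lambda_J}$ of an operator
\begin{equation}
\label{eq:regular}
 \partial_t+\sum_{i\in J}t^{\la\Lambda,\alpha_i^\vee\ra}f_i+v,\qquad v\in\check{\mf b}_J\otimes R\pow.
\end{equation}
This notion does not depend on the coordinate. The $0$-regular opers are those without a pole. The oper $q_J(\Lambda/t+O(1))$ is $\Lambda$-regular.

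By~\cite[\S~2.9]{FG}, the $\Lambda$-regular opers form a closed subscheme of the space of opers on the punctured disc. Its equations say that the components of degree $e$ have poles of order at most $e$, with the same coefficients of $t^{-e}$ as $q_J(\Lambda/t)$, and that certain polynomials in the further Laurent coefficients vanish. The latter express the absence of monodromy.

\begin{lemm}[cf.~\cite{Fr04}]
\label{lem:flags}
Let $\sigma$ be a meromorphic oper on a disc, which is $\Lambda$-regular at the centre and has no other pole. Let $\check G$ be the simply-connected group of $\check{\mf g}$. The meromorphic solutions of $q(u)=\sigma$ correspond to the horizontal flags of $\sigma$. They are of the form
\[
 u_g=\frac\Lambda t-\sum_{i\in I}\alpha_i\,\frac{\eta_{i,g}'}{\eta_{i,g}},\qquad g\in\check G,
\]
where $\eta_{i,g}(t)$ is holomorphic in $(t,g)$. Moreover:
\begin{enumerate}
\item for some $g$, the residue of $u_g$ at the centre is $w_0(\Lambda+\rho)-\rho$;
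\item if $\eta_{i,g}(0)\neq0$ for all $i\notin J$, then $q_J(u_g)$ is $\Lambda$-regular at the centre;
\item and for a dense set of $g$, the function $t\prod_i\eta_{i,g}$ has only simple zeros.
\end{enumerate}
The same holds with $\check{\mf g}$ replaced by any $\check{\mf g}_J$.
\end{lemm}

\begin{proof}
Postponed to~\ref{proof:flags}.
\end{proof}

\subsection{The Gaudin algebra}

By~\cite{FF}, the centre of the vacuum module at the critical level is the algebra of functions on opers on the formal disc. Let $s_1,\dots,s_\ell\in U(t^{-1}\mf g[t^{-1}])$ correspond to the values of the components at the origin. They are $\mf g$-invariant, and homogeneous in $t^{-1}$ of the same degrees as the components.

For $x\in\C\setminus A$, consider the antihomomorphism
\[
 \tau_x\colon U(t^{-1}\mf g[t^{-1}])\longrightarrow U(\mf g\otimes\mc O_E),\qquad Xt^{-n}\longmapsto-X\otimes(z-x)^{-n}.
\]
The elements $\tau_x(s_j)$ commute with $\mf g$ and with each other~\cite{FFRe,FFTL}. The \emph{Gaudin algebra} $\mc G\subseteq\End(\mc W)$ is generated by their actions. We regard $x\mapsto(\tau_x(s_j))_j$ as a rational oper with coefficients in $\mc G$. By homogeneity, the poles in $\C$ of its components of degree $e$ are bounded by the divisor $eE$. In this way an eigenvalue of $\mc G$ is identified with a rational oper.

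We normalise the isomorphism of~\cite{FF} so that the following statement holds as written. (The other usual convention differs by the diagram automorphism $-w_0$.)

\begin{theo}[Frenkel~\cite{Fr05}, Rybnikov~\cite{Ry}]
\label{thm:tame}
Let $z_1,\dots,z_n\in\C$ be distinct, and let $\nu_1,\dots,\nu_n,\mu$ be dominant integral weights. Let $H$ be the tensor product of the simple $\mf g$-modules of highest weights $\nu_k$, placed at the points $z_k$. Consider the Gaudin algebra acting on $(H/\mf n^-H)_\mu$. Then:
\begin{enumerate}
\item each eigenvalue is $\nu_k$-regular at $z_k$, it is $(-w_0\mu)$-regular at $\infty$, and it has no other pole;
\item and if the $z_k$ are real, the algebra is diagonalisable with simple spectrum.
\end{enumerate}
\end{theo}

\begin{coro}
\label{cor:tame}
In the situation of Thm.~\ref{thm:tame}, each eigenvalue is the Miura transform of
\[
 \sum_k\frac{\nu_k}{z-z_k}-\sum_i\alpha_i\,\frac{y_i'}{y_i},
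\]
for some monic polynomials $y_i$ with $\sum_i\deg(y_i)\alpha_i=\sum_k\nu_k-\mu$.
\end{coro}

\begin{proof}
By Lem.~\ref{lem:flags}~(1), near $\infty$ there is a solution $u$ with residue $-\mu-2\rho$. The oper has no monodromy, so the corresponding horizontal flag extends to $\mb P^1$. By Lem.~\ref{lem:flags} the extension of $u$ is rational, with simple poles. Its residues lie in $\nu_k-Q^+$ at $z_k$, and in $-Q^+$ at the other finite points. Finally, (M4) gives $u=\mu/z+O(z^{-2})$.
\end{proof}

\subsection{The Bethe scheme}

Let $\mb A^\beta$ be the affine space of tuples of monic polynomials of degrees $m_i$. For $x\in\C$, put $(J_x,\Lambda_x)=(J_0^x,\lambda_0^x)$ if $x\in A$, and $(J_x,\Lambda_x)=(I,0)$ otherwise.

\begin{defi}
\label{def:bethe}
Let $R$ be a local Artinian $\C$-algebra with residue field $\C$. An $R$-point of the \emph{Bethe scheme} $Y$ is a tuple $y\in\mb A^\beta(R)$ such that, for all $x\in\C$:
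\begin{enumerate}
\item $y_i(x)$ is invertible for $i\notin J_x$;
\item and the $J_x$-oper $q_{J_x}(u_y)$ is $\Lambda_x$-regular at $x$.
\end{enumerate}
\end{defi}

\subsubsection{}
\label{sec:equations}

The local rings of $Y$ are given by explicit equations. Let $y$ be a $\C$-point, and draw a small circle around each point $x$ which lies in $A$ or is a root of $y$. The Laurent coefficients of $q_{J_x}(u)$ on this circle are holomorphic functions near $y\in\mb A^\beta$. Substitute them into the equations of the $\Lambda_x$-regular opers. The resulting ideal defines a quotient $\mc O_{Y,y}$ of the analytic local ring of $\mb A^\beta$. It represents Def.~\ref{def:bethe} at $y$, since on Artinian points the expansion on a circle is the formal Laurent expansion.

Suppose that the roots of $\prod_iy_i$ are simple and avoid $A$. Write $i(w)$ for the index such that $y_{i(w)}(w)=0$. By (M3), the tuple $y$ lies in $Y$ if and only if the \emph{Bethe equations} hold:
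\begin{equation}
\label{eq:bethe}
 \la u_0(w),\alpha_{i(w)}^\vee\ra=\sum_{w'\neq w}\frac{\la\alpha_{i(w')},\alpha^\vee_{i(w)}\ra}{w-w'},\qquad\text{for all roots }w.
\end{equation}

\section{Miura forms: three local lemmas}
\label{sec:local}

\subsection{Roots at a wild point}

The first lemma will prevent the roots of $y$ from falling into a pole during confluence. It descends the Levi filtration one step at a time.

\begin{lemm}
\label{lem:residue}
Suppose that the datum is nonresonant at $a\in A\cup\{\infty\}$, and drop $a$ from the notation. Let $u=\wt\lambda-\gamma/t+O(1)$, with $\gamma\in Q^+$. Assume the following, for each $d\in\{1,\dots,r\}$ such that $\gamma\in\Z\Phi_{J_d}$: the components of degree $e$ of $q_{J_d}(u)-q_{J_d}(\wt\lambda)$ have poles of order at most $d(e-1)$. Then $\gamma\in\Z\Phi_{J_0}$.
\end{lemm}

\begin{proof}
We have $\gamma\in\Z\Phi_{J_r}$. Suppose that $\gamma\in\Z\Phi_J$ for $J=J_d$, and note that $\wt\lambda_J$ has a pole of order at most $d$.

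Let first $d\geq2$, and put $\xi=(\lambda_{d-1})_J$. Take a component of degree $e$, with derivative-free part $F$. A monomial with $k\geq1$ derivatives has $e-k$ factors. Its contribution to the difference has a pole of order at most $d(e-k-1)+1+k\leq d(e-1)$. The contribution of $F$ is
\[
 -\mathrm dF_\xi(\gamma)\,t^{-d(e-1)-1}+O(t^{-d(e-1)}).
\]
By (M1), the differentials at $\xi$ of all basic $W_J$-invariants therefore vanish on $\gamma$. Their common kernel is spanned by the roots of $\Phi_J$ orthogonal to $\xi$, i.e., by $\Phi_{J_{d-1}}$. Hence $\gamma\in\Z\Phi_{J_{d-1}}$.

Let now $d=1$. By (M2) we have $\theta-\gamma\in W_J\theta$. Let $\theta^-$ be the image of $\theta$ under the longest element of $W_{J_0}$. This element permutes $\Phi_J^+\setminus\Phi_{J_0}$. So nonresonance and $J_0$-dominance give $\la\theta^-,\alpha^\vee\ra\notin\Z_{>0}$ for all $\alpha\in\Phi_J^+$. Such a weight is smaller than all its $W_J$-conjugates which are congruent to it modulo the root lattice~\cite[\S\S~3.4--3.5]{Hu}. Thus $0\leq\gamma\leq\theta-\theta^-$, and the right-hand side lies in $\Z\Phi_{J_0}$.
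\end{proof}

\subsection{Rigidity at infinity}

The second lemma says that an oper remembers $y$.

\begin{lemm}
\label{lem:unique}
Suppose that the datum is nonresonant at $\infty$. Let $R=\C$ or $R=\C[\varepsilon]/(\varepsilon^2)$, and let $u_1,u_2\in\wt\lambda^\infty+\mf t^*\otimes R\pow$. If $q(u_1)=q(u_2)$, then $u_1=u_2$.

In particular, the map $y\mapsto q(u_y)$ is injective on $\mb A^\beta(R)$.
\end{lemm}

\begin{proof}
Postponed to~\ref{proof:unique}.
\end{proof}

\subsection{Isotropy}

The third lemma is the source of smoothness.

\begin{lemm}
\label{lem:isotropy}
Let $u,\dot u_1,\dot u_2\in\mf t^*\lau$. Suppose that $q_J(u+\varepsilon\dot u_k)$ is $\Lambda$-regular over $\C[\varepsilon]/(\varepsilon^2)$, and that $\dot u_k-(\dot u_k)_J$ has no pole, for $k=1,2$. Then the $\dot u_k$ have no residue, and
\[
 \Res_{t=0}\Bigl(\int\dot u_1,\dot u_2\Bigr)\,\mathrm dt=0.
\]
\end{lemm}

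\begin{proof}
The parts orthogonal to $\Phi_J$ do not contribute. So we work in $\check{\mf g}_J$, and drop $J$ from the notation.

Let $\nabla=\partial_t+p-u$ act on $\check{\mf g}\lau$. It is gauge equivalent to the nonsingular operator~\eqref{eq:regular}, so it has a basis of horizontal sections. Let $\mc L$ be their $\C\pow$-span. This is the image of $\check{\mf g}\pow$ under any such gauge transformation. The invariant form has no pole on $\mc L$, and $\nabla\colon\mc L\to\mc L$ is onto.

Linearising the definition of $\Lambda$-regularity gives
\[
 \dot u_k=v_k+\nabla n_k,\qquad v_k\in\mc L\cap\check{\mf b}\lau,\quad n_k\in\check{\mf n}\lau.
\]
Choose $x_k\in\mc L$ with $\nabla x_k=v_k$, and put $\zeta_k=x_k+n_k$. Then $\nabla\zeta_k=\dot u_k$.

The subspace $\check{\mf b}^-\lau$ is $\nabla$-stable, and $\zeta_k$ is horizontal modulo it. Horizontal sections of a quotient of a trivial differential module lift to horizontal sections. So we can modify $x_k$ in such a way that $\zeta_k\in\check{\mf b}^-\lau$. Since $[p-u,\check{\mf b}^-]\subseteq\check{\mf n}^-\lau$, the Cartan component of $\zeta_k$ is then a primitive of $\dot u_k$. Hence $\dot u_k$ has no residue, and the quantity in the statement is
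\[
 \Res(\zeta_1,\nabla\zeta_2)=\Res(n_1,\dot u_2)+\Res(x_1,v_2)-\Res(v_1,n_2).
\]
The first and third terms vanish because $\check{\mf n}\perp\check{\mf b}$. The second vanishes because $x_1,v_2\in\mc L$.
\end{proof}

\section{Unfolding generalised singularity modules}
\label{sec:unfolding}

\subsection{The family}

Throughout this section, fix a wild datum which has at least one Verma point.

Let $P$ be the space of the following parameters, for each $a\in A\cup\{\infty\}$:
\begin{enumerate}
\item a centre $z_a\in\C$ if $a\neq\infty$, giving the coordinate $t=z-z_a$ (at $\infty$ we keep $t=1/z$);
\item numbers $t_1,\dots,t_{r-1}$, to which we add $t_0=0$;
\item and covectors $\xi_0,\dots,\xi_{r-1}\in\mf t^*$, with $(\xi_0-\lambda_0)_{J_0}=0$, and $(\xi_k)_{J_k}=0$ for $k\geq1$.
\end{enumerate}
We require the \emph{clusters} $E_a=\sum_k[t=t_k]$ to be pairwise disjoint. We also require $\sum_a\xi_0^a=\beta$, which just determines $\xi_0^\infty$. Thus $P$ is a smooth irreducible affine variety. The given datum is the point $o\in P$ where $z_a=a$, $t_k=0$ and $\xi_k=\lambda_k$.

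The formal types are unfolded into
\[
 \xi^a(t)=\sum_{k=0}^{r-1}\frac{\xi_k}{(t-t_0)\cdots(t-t_k)},
\]
and we define $\wt\xi^a$ as we did $\wt\lambda^a$. Extend~\eqref{eq:u0} over $P$ by letting $u_0\,\mathrm dz$ be the sum of all the forms $\xi^a\,\mathrm dt$, omitting the term $k=0$ at infinity.

\subsubsection{}

Put $E=\sum_aE_a$, and $D_\alpha=\sum_a\sum_{k<d^a_\alpha}[t=t_k]-[\infty]$. Then~\eqref{eq:s} defines a family of Lie algebras $\mf s$ over $P$.

The algebra $\mf s$ acts on each $V_a$, for $a\in A$, by evaluation at $z_a$. Twist this action by the residue pairing along $E_a$ of the Cartan component with $(\xi^a-\lambda^a_0/t)\,\mathrm dt$. Similarly, let $\mf s$ act on $V_\infty$ by the residue pairing with $\xi^\infty\mathrm dt$. These pairings are characters of $\mf s$, because along each cluster the poles of their $\alpha^\vee$-components are bounded by $D_\alpha+[\infty]$.

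Inducing to $\mf g\otimes\mc O_E$ and taking $\mf g$-coinvariants yields an $\mc O(P)$-module $\mc H$, whose fibre at $o$ is $\mc W$. The isomorphism~\eqref{eq:pbw} holds in families, so $\mc H$ is a \emph{vector bundle}. The operators $\tau_x(s_j)$ act on it. After multiplication by a fixed power of the equation of $E$, they are polynomials in $x$. Let $\mc G_P\subseteq\End(\mc H)$ be the commutative $\mc O(P)$-algebra generated by their coefficients.

\begin{defi}
The \emph{spectral variety} is $\mc S=\Spec\mc G_P$.
\end{defi}

It is finite over $P$. Its points over a given parameter are the eigenvalues on the corresponding fibre of $\mc H$.

\subsection{Classical parameters}

Suppose that $E$ is reduced, and let $\nu_k$ be the residue of $\xi^a$ at $t_k$. The change of variables $(\xi_k)\mapsto(\nu_k)$ is triangular. The $\nu_k$ range over all covectors with $(\nu_0-\lambda_0)_{J_0}=0$ and $(\nu_k)_{J_k}=0$ for $k\geq1$, subject to their total sum being $\beta$. The induced module is then a tensor product of parabolic Verma modules for the $\mf p_{J_k}$, of highest weights $\nu_k$, at the finite points of $E$, and of a lowest-weight Verma module at $\infty$. Call its lowest weight $-\mu$.

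We say that such a parameter is \emph{classical} if, at each finite point of $E$, the numbers $\la\nu_k,\alpha_i^\vee\ra$ with $i\notin J_k$ are integers larger than $2m$. Classical parameters are Zariski dense in $P$.

At a classical parameter, each parabolic Verma module agrees with its finite-dimensional quotient in all weights $\nu_k-\gamma$ with $\gamma\leq\beta$. Moreover $\mu$ is dominant integral, thanks to the Verma point. By Exmp.~\ref{ex:infinity}, the fibre of $\mc H$ is one of the spaces in Thm.~\ref{thm:tame}.

\begin{lemm}
\label{lem:generic}
The scheme $\mc S$ is reduced. Each of its irreducible components maps onto $P$, and $\mc H$ has generic rank one on it. The points of $\mc S$ over classical parameters are Zariski dense.
\end{lemm}

\begin{proof}
Apply Thm.~\ref{thm:tame}~(2) at a classical parameter with real points. It follows that some element of $\mc G_P$ has distinct eigenvalues over a dense open subset of $P$. Over this subset the element generates its own commutant, hence it generates $\mc G_P$. So there $\mc S$ is \'etale over $P$, and $\mc H$ is a line bundle on $\mc S$. The first two statements follow, since $\mc G_P$ is a finite torsion-free $\mc O(P)$-module. The third one holds because a proper closed subset of a component has nondense image in $P$.
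\end{proof}

\subsection{Closed conditions}

Let $\mb P^\beta\supset\mb A^\beta$ be the product of the projective spaces of nonzero polynomials of degree at most $m_i$. If $\deg y_i<m_i$, we say that $y_i$ has a root at $\infty$ of order $m_i-\deg y_i$. Formula~\eqref{eq:uy} makes sense on $P\times\mb P^\beta$.

Consider the pairs $(\sigma,y)\in\mc S\times\mb A^\beta$ such that $\sigma$ lies over a classical parameter and $\sigma=q(u_y)$. Let $\wt{\mc S}\subseteq\mc S\times\mb P^\beta$ be their Zariski closure, with its reduced structure. By Cor.~\ref{cor:tame} and Lem.~\ref{lem:generic}, the proper map $\wt{\mc S}\to\mc S$ is surjective.

\begin{lemm}
\label{lem:closed}
Fix $a\in A\cup\{\infty\}$ and $d\in\{0,\dots,r_a\}$. Work in the coordinate $t$ at $a$, and put
\[
 J=J^a_d,\qquad D(t)=\prod_{k<\max(d,1)}(t-t_k).
\]
Let $\Gamma(t)$ be the product of the equations of the other clusters, and of the root divisors of the $y_i$ with $i\notin J$. Then, at every point $(\sigma,y)$ of $\wt{\mc S}$:
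\begin{enumerate}
\item one has $\sigma=q(u_y)$;
\item if $F$ is a component of degree $e$ of $q_J(u_y)-q_J(\wt\xi^a)$, then $\Gamma^eD^{e-1}F$ is a polynomial in $t$;
\item and if $a\neq\infty$, $d=0$ and $\Gamma(0)\neq0$, then $q_J(u_y)$ is $\lambda_0^a$-regular at $t=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first condition is closed, as one sees by clearing denominators. The second says that one polynomial in $t$ is divisible by another. Both have bounded degree and depend algebraically on the parameters, and the divisor is never the zero polynomial. So this is a rank condition, and it is closed. Once it is known to hold on $\wt{\mc S}$, the quotient has regular coefficients, by linear algebra of constant rank. For $d=0$ the Laurent coefficients of $F$ at $t=0$ are then regular functions on the open set $\{\Gamma(0)\neq0\}$, and so the third condition is closed there.

It thus suffices to consider the pairs over classical parameters, where~(1) holds by definition. There $u_y$ has only simple poles, so $F$ has poles of order at most $e$. This settles~(2) at the zeros of $\Gamma$.

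Let $x\neq\infty$ be a point where $\Gamma$ does not vanish. Let $\nu$ be the highest weight placed at $x$, with $\nu=0$ if $x\notin E$. By Thm.~\ref{thm:tame}~(1) and Lem.~\ref{lem:flags}~(2), the oper $q_J(u_y)$ is $\nu$-regular at $x$. This proves~(3). The oper $q_J(\wt\xi^a)$ is also $\nu$-regular at $x$, so $F$ has a pole of order at most $e-1$. If $D$ does not vanish at $x$, then $\nu_J=0$, and $F$ has no pole.

Finally, if $a=\infty$, then $u_y-\wt\xi^\infty$ has no pole at $t=0$. So $F$ has a pole of order at most $e-1$ there too.
\end{proof}

\subsection{Back to the wild fibre}

\begin{prop}
\label{prop:wild}
Suppose that the datum is nonresonant at $\infty$, and let $\sigma$ be an eigenvalue on $\mc W$. Then:
\begin{enumerate}
\item $\sigma=q(u_y)$ for a unique $y\in\mb A^\beta$, and $(\sigma,y)$ is the only point of $\wt{\mc S}$ over $\sigma$;
\item near this point, $\wt{\mc S}\to\mc S$ is an isomorphism, and $\wt{\mc S}\to P\times\mb A^\beta$ is an immersion;
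\item and if the datum is nonresonant at $a\in A$, then $y_i(a)\neq0$ for $i\notin J_0^a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\sigma,y)\in\wt{\mc S}$, and let $a\in A\cup\{\infty\}$ be a nonresonant point. Near $a$ we have $u_y=\wt\lambda^a-\gamma/t+O(1)$, where $\gamma=\sum_i\operatorname{ord}_a(y_i)\alpha_i$. Suppose that $\gamma\in\Z\Phi_{J_d}$ for some $d\geq1$. Then $\Gamma(0)\neq0$ and $D=t^d$ in Lem.~\ref{lem:closed}~(2), so the hypothesis of Lem.~\ref{lem:residue} holds. Hence $\gamma\in\Z\Phi_{J_0}$. This proves~(3). For $a=\infty$ it shows that $y\in\mb A^\beta$.

By Lem.~\ref{lem:closed}~(1) and Lem.~\ref{lem:unique}, the scheme-theoretic fibre of $\wt{\mc S}\to\mc S$ over $\sigma$ is now a single reduced point. The map is proper, so by Nakayama's lemma it is a closed immersion over a neighbourhood of $\sigma$. It is surjective and $\mc S$ is reduced, so it is an isomorphism there. Lastly, the identity $\sigma=q(u_y)$, evaluated away from the poles of $u_y$, expresses the generators of $\mc G_P$ as regular functions near $(o,y)\in P\times\mb A^\beta$. This gives the immersion.
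\end{proof}

\section{Smoothness of the spectral variety}
\label{sec:smooth}

\subsection{}

In this section, assume that the datum contains a set $B\subseteq A$ of $N\geq\max(1,\max_im_i)$ Verma points. Assume that it is nonresonant at all the other points, including $\infty$. Fix an eigenvalue $\sigma=q(u_y)$ on $\mc W$, and suppose that $y$ has \emph{no root in} $B$.

The equations of \S~\ref{sec:equations} make sense near $(o,y)\in P\times\mb A^\beta$, if at $a\in A$ we expand in the coordinate $t=z-z_a$. They define an analytic germ $\mc Y\subseteq P\times\mb A^\beta$.

By Prop.~\ref{prop:wild}~(2), we can regard the germ $(\mc S,\sigma)$ as a reduced subgerm of $P\times\mb A^\beta$. We claim that
\begin{equation}
\label{eq:inclusion}
 (\mc S,\sigma)\subseteq\mc Y.
\end{equation}
At a root $x\notin A$, the equations hold because nearby eigenvalues have no pole near $x$. At $a\in A$, we use Lem.~\ref{lem:closed} with $d=0$. By Prop.~\ref{prop:wild}~(3) and the assumption on $B$, the polynomial $\Gamma$ does not vanish on a small disc around $a$, and this persists at nearby points of $\mc S$. So $q_{J_0}(u)$ is $\lambda_0^a$-regular at $z_a$, and it has no other pole in the disc. This proves~\eqref{eq:inclusion}.

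In particular $y$ is a point of $Y$, and the fibre of $\mc Y$ over $o$ has ring of functions $\mc O_{Y,y}$.

\subsection{The tangent space}

Let $P'\subseteq P$ be the affine space through $o$ along which only the weights $\nu_b$ at the points $b\in B$ vary, together with $\xi_0^\infty$. It has dimension $N\ell$. Put $\mc Y'=\mc Y\times_PP'$.

\begin{prop}
\label{prop:tangent}
The Zariski tangent space of $\mc Y'$ at $(o,y)$ has dimension at most $N\ell$.
\end{prop}

\begin{proof}
The tangent space of $P'\times\mb A^\beta$ has dimension $N\ell+m$. A vector $(\dot\nu,\dot y)$ in it changes $u_y$ by
\[
 \dot u=h+\partial_z\phi,\qquad h=\sum_{b\in B}\frac{\dot\nu_b}{z-b},\quad\phi=-\sum_i\alpha_i\,\frac{\dot y_i}{y_i}.
\]
Consider the linear map
\[
 \pi(\dot\nu,\dot y)=\bigl(\dot y_i,\,(h,\alpha_i)\bigr)_{i\in I}\ \in\ K=\bigoplus_{i\in I}\bigl(\C[z]/(y_i)\bigr)^{\oplus2}.
\]
The function $(h,\alpha_i)$ is an arbitrary polynomial of degree less than $N$, divided by $\prod_b(z-b)$. The denominator is invertible modulo $y_i$, and $N\geq m_i$. Hence $\pi$ is onto. As $\dim K=2m$, its kernel has dimension $N\ell-m$.

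Given two tangent vectors, sum the following residues over all the roots $x$ of $y$:
\[
 \omega=\sum_x\Res_x\Bigl(\int\dot u_1,\dot u_2\Bigr)\mathrm dz=\sum_x\Res_x\bigl((\phi_1,h_2)-(\phi_2,h_1)\bigr)\,\mathrm dz.
\]
The second equality uses two facts: the $h_k$ have no pole at the roots; and the residues of $(\phi_1,\mathrm d\phi_2)$ add up to zero, since this form has no other pole on $\mb P^1$. The pairing $(f,g)\mapsto\sum_x\Res_x(fg/y_i)\,\mathrm dz$ is nondegenerate on $\C[z]/(y_i)$. Thus $\omega$ is the pullback along $\pi$ of a symplectic form on $K$.

Suppose now that both vectors are tangent to $\mc Y'$. At a root $x$ only the $y_i$ with $i\in J_x$ vanish, so $\dot u_k-(\dot u_k)_{J_x}$ has no pole there. By Lem.~\ref{lem:isotropy}, each term of the first sum vanishes. So the tangent space of $\mc Y'$ has isotropic image in $K$. Its dimension is therefore at most $m+(N\ell-m)$.
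\end{proof}

\begin{theo}
\label{thm:free}
The germs $(\mc S,\sigma)$ and $\mc Y$ coincide, and they are smooth. The ring $\mc O_{Y,y}$ is an Artinian complete intersection. It is the local factor of $\mc G$ at $\sigma$, and the generalised eigenspace $\mc W_\sigma$ is free of rank one over it.
\end{theo}

\begin{proof}
By Prop.~\ref{prop:tangent}, the tangent space of $\mc Y$ has dimension at most $N\ell+\operatorname{codim}P'=\dim P$. By~\eqref{eq:inclusion} and Lem.~\ref{lem:generic}, the germ $\mc Y$ contains the germ $(\mc S,\sigma)$, which has dimension $\dim P$. So $\mc Y$ is smooth, and equal to $(\mc S,\sigma)$.

Thus $\mc O_{\mc S,\sigma}$ is a regular local ring of dimension $\dim P$. Since $\mc H$ is locally free over $P$, a system of local coordinates at $o$ is a regular sequence on the localisation $\mc H_\sigma$. Hence $\mc H_\sigma$ has maximal depth over $\mc O_{\mc S,\sigma}$. It is free by the Auslander--Buchsbaum formula, and of rank one by Lem.~\ref{lem:generic}.

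Now reduce modulo these coordinates. The ring $\mc O_{\mc S,\sigma}$ becomes $\mc O_{Y,y}$, which is therefore an Artinian complete intersection. The module $\mc H_\sigma$ becomes $\mc W_\sigma$. Finally, $\mc O_{Y,y}$ acts faithfully on $\mc W_\sigma$, through the Gaudin operators, so it is the local factor of $\mc G$.
\end{proof}

\section{The spectrum: conclusion}
\label{sec:conclusion}

\subsection{Auxiliary points}

Let us return to an arbitrary nonresonant datum. Choose a set $B\subset\C\setminus A$ of $N\geq\max(2,\max_im_i)$ points. Given $\nu\in(\mf t^*)^B$, add a Verma point of weight $\nu_b$ at each $b\in B$, and subtract $\sum_b\nu_b$ from $\lambda_0^\infty$. This does not change $\beta$. Denote by $\mc W_\nu$ and $Y_\nu$ the covacua and the Bethe scheme of the new datum. By Def.~\ref{def:bethe}, the scheme $Y_0$ is the part of $Y$ where the roots avoid $B$.

All these data belong to one and the same space $P$, in which they form the subspace $P'$. Let $Z\subseteq P\times\mb P^\beta$ be the image of $\wt{\mc S}$. It is Zariski closed.

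Let $Y^\circ\subseteq P'\times\mb A^\beta$ be the set of pairs $(\nu,y)$ such that the roots of $\prod_iy_i$ are simple, avoid $A\cup B$, and satisfy the Bethe equations~\eqref{eq:bethe}. For fixed $y$ these equations are affine-linear in $\nu$. Their matrix is a direct sum of Cauchy matrices $\bigl(1/(w-b)\bigr)$, of full rank. Hence $Y^\circ$ is an affine bundle over a dense open subset of $\mb A^\beta$. It is smooth and irreducible, of dimension $N\ell$.

\begin{lemm}
\label{lem:approx}
If $y$ is a point of $Y_\nu$, then $(\nu,y)$ is a limit of points of $Y^\circ$.
\end{lemm}

\begin{proof}
Let $x$ be a root of $y$, and put $J=J_x$, $\Lambda=\Lambda_x$, $t=z-x$. Apply Lem.~\ref{lem:flags} to the $J$-oper $q_J(u_y)$, on a small disc around $x$. Then $(u_y)_J=u_g$ for some $g$. Choose a sequence $g_n\to g$ as in Lem.~\ref{lem:flags}~(3). By Weierstrass preparation, on a smaller disc we have
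\[
 u_{g_n}=\frac{\Lambda_J}t-\sum_{i\in J}\alpha_i\,\frac{y_{i,x,n}'}{y_{i,x,n}}+h_{x,n}.
\]
Here the monic polynomials $y_{i,x,n}$ tend to $t^{\operatorname{ord}_xy_i}$, and the holomorphic functions $h_{x,n}$ converge uniformly. The roots of $t\prod_iy_{i,x,n}$ are simple. Since the oper has not changed, $u_{g_n}$ satisfies the criterion (M3) at each root of the $y_{i,x,n}$.

Put $y_{i,n}=\prod_xy_{i,x,n}$, so that $y_{i,n}\to y_i$. Form the global function~\eqref{eq:uy} with these polynomials, and with weights $\nu+\delta$. Near $x$, its $J$-projection differs from $u_{g_n}$ by
\[
 k_{x,n}+\sum_{b\in B}\frac{(\delta_b)_J}{z-b},
\]
where $k_{x,n}$ is holomorphic and tends to zero. The Bethe equations hold if, for all $x$ and $i\in J_x$, the $\alpha_i^\vee$-component of this difference vanishes modulo $y_{i,x,n}$.

This is a linear system for $\delta$. As $n\to\infty$ its right-hand side tends to zero. Its matrix tends to a surjective one, as in the proof of Prop.~\ref{prop:tangent}. So it has solutions $\delta_n\to0$.
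\end{proof}

\begin{prop}
\label{prop:occurs}
For any $\nu$ and any point $y$ of $Y_\nu$, the oper $q(u_y)$ is an eigenvalue on $\mc W_\nu$.
\end{prop}

\begin{proof}
By Lem.~\ref{lem:approx} and Lem.~\ref{lem:closed}~(1), it is enough to show that $Y^\circ\subseteq Z$.

Take $\nu$ very general, so that the enlarged datum is nonresonant. Since $N\geq2$, we have $\mc W_\nu\neq0$ by~\eqref{eq:pbw}. Pick an eigenvalue $q(u_y)$. By Prop.~\ref{prop:wild}~(3) the tuple $y$ has no root in $B$, so \S~\ref{sec:smooth} applies. Thus $y\in Y_\nu$, and $\mc Y\subseteq Z$ by Thm.~\ref{thm:free}.

The points of $Y^\circ$ close to $(\nu,y)$ satisfy the equations of $\mc Y$. Indeed, by (M3) the opers $q_{J_x}(u)$ have no poles at the roots, and at $a\in A$ we have $u_{J_0}=(\lambda^a_0)_{J_0}/t+O(1)$. Such points exist, by Lem.~\ref{lem:approx}. So $Z$ contains a nonempty analytic open subset of the irreducible variety $Y^\circ$, hence all of it.
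\end{proof}

\begin{lemm}
\label{lem:shift}
Add to the original datum some Verma points of weight zero, and one Verma point $b$ of weight $-\gamma$, with $\gamma\in Q^+\setminus\{0\}$. Leave $\lambda^\infty$ unchanged. Then every eigenvalue on the new space of covacua is of the form $q(u_y)$, where $u_y$ refers to the original datum, and $y\in\mb A^\beta$ has a root at $b$.
\end{lemm}

\begin{proof}
The new space vanishes unless $\beta-\gamma\in Q^+$. In that case Prop.~\ref{prop:wild}~(1) gives a tuple in $\mb A^{\beta-\gamma}$. Writing $\gamma=\sum_i\gamma_i\alpha_i$, multiply its $i$-th member by $(z-b)^{\gamma_i}$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
\label{sec:end}

Write $M(\nu)$ for the Verma module of highest weight $\nu$. Apply the exact sequence
\[
 \bigoplus_iM(-\alpha_i)\longrightarrow M(0)\longrightarrow\C\longrightarrow0
\]
at each $b\in B$. This gives a surjection $\mc W_0\to\mc W$, which commutes with the Gaudin operators. By Prop.~\ref{prop:wild}~(1), every eigenvalue on $\mc W$ is thus of the form $q(u_y)$, with $y\in\mb A^\beta$. By Lem.~\ref{lem:unique} the tuple $y$ is unique. In particular, it does not depend on $B$.

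By Lem.~\ref{lem:shift}, the eigenvalues on the kernel of $\mc W_0\to\mc W$ come from tuples with a root in $B$. Therefore, if $y$ has no root in $B$, the generalised eigenspaces of $q(u_y)$ in $\mc W_0$ and in $\mc W$ are isomorphic.

Now fix $y\in\mb A^\beta$, and choose $B$ away from its roots. If $y\in Y$, then $q(u_y)$ is an eigenvalue on $\mc W_0$ by Prop.~\ref{prop:occurs}, and so it is an eigenvalue on $\mc W$. Conversely, suppose that $q(u_y)$ is an eigenvalue on $\mc W$. Then \S~\ref{sec:smooth} applies to $\mc W_0$. It shows that $y\in Y$, that $\mc O_{Y,y}$ is an Artinian complete intersection, that it is the corresponding local factor of $\mc G$, and that the generalised eigenspace is free of rank one over it.

There are finitely many eigenvalues, so $Y$ is finite. Summing over its points proves all three statements.\qed

\subsection{Proofs of the corollaries}
\label{sec:corollaries}

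\begin{proof}[Proof of Cor.~\ref{cor:one}]
The bijection was established just above. The eigenspace at $y$ is the socle of $\mc O_{Y,y}$, which is a line because complete intersections are Gorenstein. A commutative algebra is its own commutant in its regular representation.

By the finite description given in~\cite{CFRW}, the space of covacua of op.~cit.~is $H/\mf gH$, where $H=\bigotimes_AM_a$. This is a quotient of $(H/\mf n^-H)_0$. By Exmp.~\ref{ex:infinity}, the latter is the space $\mc W$ of a nonresonant datum, with $r_\infty=1$ and $\lambda^\infty=0$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:count}]
The length of $Y$ is $\dim\mc W$. Choose $b\notin A$. Tensor $\mb M$ with the Bernstein--Gelfand--Gelfand resolution of $\C$ by the modules $M(w\rho-\rho)$, placed at $b$, and take $\mf g$-coinvariants. By~\eqref{eq:pbw}, the resulting complex computes the relative homology $H_\bullet(\mf g,\mf t;\mb M)$, compatibly with the Gaudin operators. By~\eqref{eq:pbw} and the Weyl denominator formula, its Euler characteristic is the coefficient of $e^0$ in~\eqref{eq:count}.

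By Lem.~\ref{lem:shift}, an eigenvalue on $H_k$ with $k>0$ is of the form $q(u_y)$, where $y$ has a root at $b$. But $H_k$ does not depend on $b$, and neither does $y$, by Lem.~\ref{lem:unique}. As $b$ is arbitrary, this is impossible. So $H_k=0$ for $k>0$, and the Euler characteristic is $\dim H_0=\dim\mc W$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:complete}]
The boundary of $Y^\circ$ in its closure has dimension less than $N\ell=\dim P'$. By Lem.~\ref{lem:approx}, for very general $\nu$ all the points of $Y_\nu$ thus lie in $Y^\circ$. At such a point the germ $\mc Y'$ contains that of $Y^\circ$, so the two coincide by Prop.~\ref{prop:tangent}. Hence $Y_\nu$ is a general fibre of $Y^\circ\to P'$, and it is reduced by generic smoothness. Now apply Thm.~\ref{thm:main}.
\end{proof}

\appendix

\section{Deferred proofs}
\label{sec:deferred}

\subsection{Proof of Lem.~\ref{lem:flags}}
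\label{proof:flags}

Represent $\sigma$ by an operator $\nabla$ of the form~\eqref{eq:regular}. We can take it holomorphic on the disc, by truncating the formal gauge transformation at a high order. Let $\Psi(t)\in\check G$ be a fundamental solution. The horizontal flags are the sections $\Psi g\check B^-$, for $g\in\check G$.

Let $v_i$ be a lowest-weight vector in the dual of the $i$-th fundamental representation of $\check G$, and $v_i^*$ the dual weight covector. Set $\eta_{i,g}=\la v_i^*,\Psi g\,v_i\ra$. We quote two facts from~\cite[\S~2]{Fr04}. First, every horizontal flag is generically opposite to the flag of the oper, i.e., no $\eta_{i,g}$ vanishes identically. Second, all the residues $w(\Lambda+\rho)-\rho$ occur, according to the relative position of the two flags at the centre. The latter gives~(1).

Write the meromorphic Gauss decomposition as $\Psi g=n\,h\,n^-$. Then $h=\prod_i\eta_{i,g}^{-\alpha_i}$. The gauge transform of $\nabla$ by $n^{-1}$ has the solution $hn^-$. So it equals
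\[
 \partial_t+\sum_it^{\la\Lambda,\alpha_i^\vee\ra}f_i-h'h^{-1},
\]
which gives $q(u_g)=\sigma$. Conversely, an operator $\partial_t+p-u$ preserves the flag $\check B^-$. So any solution of $q(u)=\sigma$ defines a horizontal flag, from which it is recovered as above.

For~(2), the hypothesis means that near the centre $\Psi g=x\,l\,x^-$, with holomorphic factors. Here $l$ lies in the Levi subgroup of $J$, and $x,x^-$ lie in the unipotent radicals of the standard parabolic subgroup and of its opposite. The gauge transform of $\nabla$ by $x^{-1}$ is still of the form~\eqref{eq:regular}, and it takes values in the opposite parabolic subalgebra. Its Levi projection has the solution $l$, whose Gauss decomposition has the same torus part $h$. Projecting further to $\check{\mf g}_J$ gives an operator of the form~\eqref{eq:regular} for $q_J(u_g)$.

For~(3), the matrix coefficients $\la v_i^*,g\,v_i\ra$ cut out distinct reduced irreducible divisors in $\check G$. The map $(t,g)\mapsto\Psi(t)g$ is a submersion. By Sard's theorem, for almost all $g$ the curve $t\mapsto\Psi(t)g$ meets the union of these divisors transversally, at smooth points, and not at $t=0$.\qed

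\subsection{Proof of Lem.~\ref{lem:unique}}
\label{proof:unique}

Let $n\in\check N(R\lau)$ transform $\partial_t+p-u_1$ into $\partial_t+p-u_2$. We prove by descending induction on $d$ that $n\in\check N_{J_d}$. Since $J_0=\varnothing$, this gives $n=1$.

Suppose that $n\in\check N_J$, where $J=J_d$ and $d\geq1$. Then $n$ also relates the two operators $\partial_t+p_J-(u_k)_J$. Apply the gauge transformation $t^{d\rho_J}$, and multiply by $t^d$. The operators become
\[
 \delta+p_J-\hat u_k,\qquad\delta=t^d\partial_t,\quad\hat u_k=t^d(u_k)_J+d\,t^{d-1}\rho_J,
\]
and they are related by $\hat n=\Ad(t^{d\rho_J})n$. The $\hat u_k$ are power series with the same constant term $\xi$. It equals $(\lambda^\infty_{d-1})_J$ if $d\geq2$, and $(\theta^\infty)_J$ if $d=1$.

Apply \S~\ref{sec:opers} to the derivation $\delta$, which maps $R\pow$ into $tR\pow$. The two gauge transformations to the Kostant slice lie in $\check N_J(R\pow)$, and they agree at $t=0$. As the gauge action is free, we get $\hat n\in\check N_J(R\pow)$ and $\hat n(0)=1$.

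Put $J'=J_{d-1}$. Let $\mf u\subseteq\check{\mf g}_J$ be the nilradical of the standard parabolic subalgebra of $J'$, and let $\mf q$ be the opposite parabolic subalgebra. Write $\hat n=\exp(x)\,n'$, with $x\in\mf u\otimes tR\pow$ and $n'\in\check N_{J'}(R\pow)$. Then $n'(0)=1$. So $n'$ transforms the first operator into one with values in $\mf q$, and with the same constant term $p_J-\xi$. In turn, $\exp(x)$ transforms the latter into the second operator, which also has values in $\mf q$.

Suppose that $x=x_jt^j+O(t^{j+1})$, with $x_j\neq0$ and $j\geq1$. Taking the coefficient of $t^j$ gives
\[
 [x_j,p_J-\xi]-c\,x_j\in\mf q\otimes R,\qquad c=\begin{cases}j,&d=1,\\0,&d\geq2.\end{cases}
\]
Among the coroots $\alpha^\vee$ on which $x_j$ has a nonzero component, choose one of maximal height. It has $\alpha\in\Phi^+_J\setminus\Phi_{J'}$. By maximality $[x_j,p_J]$ has no component on it, and so $\la\xi,\alpha^\vee\ra=c$. If $d\geq2$ this contradicts Def.~\ref{def:type}~(1), and if $d=1$ it contradicts nonresonance. Thus $x=0$, and $n\in\check N_{J'}$.

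For the last assertion, note that $u_y\in\wt\lambda^\infty+\mf t^*\otimes R\pow$ for $y\in\mb A^\beta(R)$, and that a monic polynomial is determined by its logarithmic derivative.\qed

\end{document}
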